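\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}
\newenvironment{restated}[1]{\par\medskip\noindent\textbf{#1.}\itshape}{\par\medskip}
\newenvironment{claimproof}{\par\noindent\textit{Proof.}}{\hfill$\Diamond$\par\medskip}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\fat}{fat}

\title{Detecting a Fat Minor with Two Edges Is Hard}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fat minors take the place of minors in coarse graph theory. We determine the complexity of detecting a fixed graph $H$ as a $d$-fat minor, for every $H$ and every $d\ge 3$. The problem is polynomial-time solvable if $H$ has at most one edge, and NP-complete otherwise. In the latter case it has no $2^{o(n)}$-time algorithm on $n$-vertex graphs under the Exponential-Time Hypothesis, which matches brute force. Thus, unless $\mathrm P=\mathrm{NP}$, the minor test of Robertson and Seymour has no exact analogue for fat minors, even for the three-vertex path or the triangle.

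We also consider the largest $d$ for which $H$ is a $d$-fat minor of the input. For every $H$ with at least two edges, this number is NP-hard to approximate within any constant factor below $3/2$, even in subcubic graphs. We give a matching $3/2$-approximation algorithm for every $H$ with exactly two edges.
\end{abstract}

\section{Introduction}

A \emph{$d$-fat model} of a graph $H$ in a graph $G$ assigns a connected set of $G$ to each vertex and to each edge of $H$. The set of an edge has to meet the sets of its two ends, and all other pairs of sets have to be at distance at least $d$. If such a model exists, then $H$ is a \emph{$d$-fat minor} of $G$. For fixed $H$ and $d$, the problem \textsc{$d$-Fat $H$-Minor} asks whether $H$ is a $d$-fat minor of an input graph.

Fat minors go back to Chepoi et al.~\cite{CDNRV} and Bonamy et al.~\cite{BBEGLPS}. They are central to the programme of Georgakopoulos and Papasoglu~\cite{GP}, which asks how much of graph minor theory survives when ``disjoint'' is replaced by ``far apart''. A main algorithmic result of that theory is that every fixed minor can be detected in polynomial time~\cite{RS}. We settle the corresponding question for $d$-fat minors with $d\ge3$.

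Existing algorithms involving fat minors do not decide containment. Bonnet, Le, Pilipczuk, and Pilipczuk~\cite{BLPP} find either a $d$-fat model of $H$ or a balanced separator covered by few balls, and a graph may have both. Albrechtsen, Distel, and Georgakopoulos~\cite{ADG} use fat minors to approximate the least distortion of an embedding into a $K_{2,t}$-minor-free graph. Nor can one pass to ordinary minors in general: graphs excluding $H$ as a $3$-fat minor need not be uniformly quasi-isometric to $H$-minor-free graphs~\cite{DHIM}.

The closest hardness result concerns a problem with terminals. Georgakopoulos and Papasoglu conjectured that it is NP-complete to decide whether two given sets are joined by three paths at pairwise distance at least $3$. Balig\'acs and MacManus~\cite{BM} proved this, for any number of paths at least $2$ and any distance at least $3$. Without terminals, hardness is known for some induced minors~\cite{FKMP}, including a fixed tree~\cite{KL}. For induced minors, even the five-vertex patterns were classified only recently~\cite{EMPT}. We know of no earlier classification of \textsc{$d$-Fat $H$-Minor}. It turns out that, from distance $3$ on, only the number of edges of $H$ matters.

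\begin{theorem}\label{thm:dichotomy}
Let $H$ be a graph and $d\ge3$. If $H$ has at most one edge, then \textsc{$d$-Fat $H$-Minor} is polynomial-time solvable. Otherwise it is NP-complete, and has no $2^{o(n)}$-time algorithm on $n$-vertex graphs unless the Exponential-Time Hypothesis fails.
\end{theorem}

The lower bound is tight, since all candidate models can be tried in time $2^{O(n)}$. For $d=3$, our hard instances have diameter at most $3$.

\paragraph{Approximating the fatness.}
Constant factors in distances are often immaterial in coarse graph theory, so it is natural to ask for approximations. For a graph $H$ with at least one edge, let $\fat_H(G)$ be the largest $d\ge1$ such that $H$ is a $d$-fat minor of $G$, or $0$ if there is none. For example, $\fat_{K_3}$ is the \emph{$K_3$-minor fatness} studied by Dragan~\cite{Dragan}, which is coarsely equivalent to tree-length. We obtain the hardness in Theorem~\ref{thm:dichotomy} from the following gap version.

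\begin{theorem}\label{thm:gap}
Let $H$ have at least two edges, and let $D\ge2$ be an integer. It is NP-hard to distinguish graphs $G$ with $\fat_H(G)\ge\lfloor 3D/2\rfloor$ from graphs $G$ with $\fat_H(G)\le D$, even when $G$ has diameter at most $\lfloor 3D/2\rfloor$.
\end{theorem}

\begin{corollary}\label{cor:subcubic}
Let $H$ have at least two edges, and let $1\le c<3/2$. It is NP-hard to approximate $\fat_H$ within a factor $c$, even in subcubic graphs.
\end{corollary}

For patterns with two edges, the bound $\lfloor 3D/2\rfloor$ is exactly the threshold of tractability.

\begin{theorem}\label{thm:algo}
Let $H$ have exactly two edges. Given a graph $G$ and an integer $D\ge0$ such that $\fat_H(G)>\lfloor 3D/2\rfloor$, one can find a $(D+1)$-fat model of $H$ in polynomial time. In particular, $\fat_H$ has a polynomial-time $3/2$-approximation.
\end{theorem}

The cases $D=0$ and $D=1$ solve \textsc{$d$-Fat $H$-Minor} for these patterns when $d\le2$. Hence the hypothesis $d\ge3$ in Theorem~\ref{thm:dichotomy} is needed, unless $\mathrm P=\mathrm{NP}$.

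Our reduction encodes a formula in two paths that must stay far apart. The difficulty is to force a model of an arbitrary pattern to contain both paths, when there are no terminals and the pattern may be as small as two edges. We do this by counting. If $H$ has $m$ edges and $i$ isolated vertices, then every $(D+1)$-fat model of $H$ contains $2m+i$ vertices at pairwise distance more than $D$. We build a host covered by $2m+i$ sets of diameter at most $D$. Each set must then contain exactly one of these vertices, and this confines every part of the model.

\paragraph{Open questions.}
We do not determine the best approximation ratio when $H$ has three or more edges. In particular, we leave the following open.

\begin{question}
Does $\fat_H$ have a polynomial-time constant-factor approximation for every fixed graph $H$ with at least one edge?
\end{question}

It would also be interesting to classify \textsc{$2$-Fat $H$-Minor}, and to classify \textsc{$d$-Fat $H$-Minor} on graphs of bounded degree. Corollary~\ref{cor:subcubic} does not do the latter, because the distances in its proof grow with the input.

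\section{Preliminaries}

\subsection{Distances and Hamming graphs}

Graphs are finite and simple, and \emph{subcubic} means of maximum degree at most $3$. The length of a path is its number of edges. For vertices or vertex sets $X,Y$ of $G$, we write $\dist_G(X,Y)$ for the least length of a path between them. A vertex set is \emph{connected} if it is nonempty and induces a connected subgraph.

The \emph{Hamming graph} of length $r$ over a finite alphabet $\Sigma$ has vertex set $\Sigma^r$. Two words are adjacent if they differ in exactly one position. Any two words are at distance at most $r$, and two distinct constant words are at distance exactly $r$.

\subsection{Fat models, ports, and pins}

The \emph{elements} of $H$ are its vertices and its edges. Two elements are \emph{incident} if one is an edge and the other is an end of that edge. For $d\ge1$, a \emph{$d$-fat model} of $H$ in $G$ is a family $(X_\alpha)$ of connected sets of $G$, indexed by the elements of $H$, such that for all distinct $\alpha,\beta$,
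\begin{itemize}
\item $X_\alpha\cap X_\beta\ne\emptyset$ if $\alpha$ and $\beta$ are incident, and
\item $\dist_G(X_\alpha,X_\beta)\ge d$ otherwise.
\end{itemize}
This is the definition in~\cite{BLPP}. Other papers, such as~\cite{ADG}, represent an edge $uv$ by an $X_u$--$X_v$ path. The resulting notion is the same, since $G[X_{uv}]$ contains such a path.

A \emph{port} of $H$ is a pair $(v,e)$ where $v$ is an end of the edge $e$, or an isolated vertex $v$. A port $(v,e)$ \emph{belongs} to $v$ and to $e$, and an isolated vertex belongs only to itself. Let $\Pi$ be the set of ports, and let $\Pi_\alpha$ be the set of ports belonging to $\alpha$. Every $\Pi_\alpha$ is nonempty. Two distinct elements share exactly one port if they are incident, and no port otherwise. An element $\alpha$ is \emph{large} if $|\Pi_\alpha|\ge2$. Thus the large elements are the edges and the vertices of degree at least $2$.

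Given a model $(X_\alpha)$, choose $y_p\in X_v\cap X_e$ for each port $p=(v,e)$, and $y_p\in X_v$ for each isolated vertex $p=v$. We call these vertices the \emph{pins} of the model.

\begin{lemma}\label{lem:pins}
In a $d$-fat model, $\dist_G(X_\alpha,y_p)<d$ implies $p\in\Pi_\alpha$. Moreover, the pins of distinct ports are at distance at least $d$.
\end{lemma}

\begin{proof}
Let $p=(v,e)$. If $\alpha$ is a vertex other than $v$, then $\dist_G(X_\alpha,X_v)\ge d$. If $\alpha$ is an edge other than $e$, then $\dist_G(X_\alpha,X_e)\ge d$. If instead $p$ is an isolated vertex $v$, then every other set is at distance at least $d$ from $X_v$. This proves the first assertion. For distinct ports $p,q$, some element $\alpha$ has $q\in\Pi_\alpha$ and $p\notin\Pi_\alpha$. Since $y_q\in X_\alpha$, the second assertion follows.
\end{proof}

If $\alpha$ is not large, then $X_\alpha$ can be replaced by the singleton containing its pin. The model remains $d$-fat.

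\subsection{Two paths in prescribed parts}

We use the standard encoding of a formula by one path that chooses an assignment and one path that checks the clauses. See~\cite{Bienstock,BM} for related reductions to induced paths and distant paths.

\begin{lemma}\label{lem:sat}
Given a 3-CNF formula $\varphi$ with $N\ge1$ variables and $M\ge1$ clauses, one can construct in polynomial time a graph $F$ with $O(N+M)$ vertices and edges, a partition $(U_1,U_2)$ of $V(F)$, and distinct vertices $s_i,t_i\in U_i$ for $i=1,2$, with the following property. The formula is satisfiable if and only if there are an $s_1$--$t_1$ path in $F[U_1]$ and an $s_2$--$t_2$ path in $F[U_2]$ with no edge between them.
\end{lemma}

\begin{proof}
The set $U_1$ consists of vertices $a_0,\dots,a_N$ and the $2N$ literals. Both literals of the $j$th variable are adjacent to $a_{j-1}$ and $a_j$. The set $U_2$ consists of vertices $b_0,\dots,b_M$ and a vertex $(j,\ell)$ for each literal $\ell$ of the $j$th clause. The vertex $(j,\ell)$ is adjacent to $b_{j-1}$, to $b_j$, and to the negation of $\ell$ in $U_1$. Set $(s_1,t_1,s_2,t_2)=(a_0,a_N,b_0,b_M)$.

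An $s_1$--$t_1$ path in $F[U_1]$ selects one literal of each variable, which we regard as true. An $s_2$--$t_2$ path in $F[U_2]$ selects one literal in each clause. There is no edge between the paths exactly when every literal selected by the second path is true.
\end{proof}

The edges of $F$ between $U_1$ and $U_2$ are called \emph{cross edges}.

\section{Hardness of detecting a fat minor}

We begin with the gap theorem, and then derive the other lower bounds from it.

\begin{restated}{Theorem~\ref{thm:gap}}
Let $H$ have at least two edges, and let $D\ge2$ be an integer. It is NP-hard to distinguish graphs $G$ with $\fat_H(G)\ge\lfloor 3D/2\rfloor$ from graphs $G$ with $\fat_H(G)\le D$, even when $G$ has diameter at most $\lfloor 3D/2\rfloor$.
\end{restated}

\begin{proof}
Put $r=\lfloor D/2\rfloor\ge1$, so that $\lfloor3D/2\rfloor=D+r$. Fix two distinct edges $e_1,e_2$ of $H$. They may share an end, but they share no port. We reduce from \textsc{3-SAT}. Let $F$ be the graph that Lemma~\ref{lem:sat} associates with a formula $\varphi$.

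\medskip\noindent\textbf{Base graph.}
We first extend $F$ to a graph $\Gamma_0$. Add a vertex $z_p$ for every port $p$. For every large element $\alpha\notin\{e_1,e_2\}$, add a vertex $w_\alpha$ adjacent to all $z_p$ with $p\in\Pi_\alpha$. For $i=1,2$, write $\Pi_{e_i}=\{p_i,q_i\}$ and add the edges $z_{p_i}s_i$ and $z_{q_i}t_i$.

The \emph{base graph} $\Gamma$ is obtained from $\Gamma_0$ by replacing each cross edge by a path of length $D$, and each other edge by a path of length $2D$.

\medskip\noindent\textbf{Stubs, rooms, and labels.}
We partition $V(\Gamma)$ into a \emph{stub} $S_p$ for each port $p$ and a \emph{room} $R_\alpha$ for each large element $\alpha$.
\begin{itemize}
\item The stub $S_p$ consists of $z_p$ and the internal vertices of the subdivided edges at $z_p$.
\item For large $\alpha\notin\{e_1,e_2\}$, the room $R_\alpha$ is $\{w_\alpha\}$.
\item The room $R_{e_i}$ contains all vertices of the subdivision of $F[U_i]$. On each subdivided cross edge, the $r-1$ internal vertices nearest to $U_1$ go to $R_{e_1}$, and the other $D-r$ go to $R_{e_2}$.
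\end{itemize}
The \emph{label} of $x\in V(\Gamma)$ is the set $\lambda(x)=\{p\}$ if $x\in S_p$, and the set $\lambda(x)=\Pi_\alpha$ if $x\in R_\alpha$. Thus a vertex has a singleton label exactly when it lies in a stub.

\medskip\noindent\textbf{Vertex gadgets.}
For each $x\in V(\Gamma)$, take a new copy $T_x$ of the Hamming graph of length $r$ over $\lambda(x)\cup\{*\}$. Identify the constant word $*\cdots*$ with $x$. For $p\in\lambda(x)$, denote the constant word $p\cdots p$ of $T_x$ by $c_{p,x}$.

\medskip\noindent\textbf{Cores and links.}
For each port $p$, consider all vertices $c_{p,x}$ with $p\in\lambda(x)$. Identify them into one vertex if $D$ is even, and make them pairwise adjacent if $D$ is odd. The resulting set is the \emph{core} $C_p$.

For each pair of distinct ports $p,q$, add a path on $D-r-1$ new vertices, called a \emph{link}. Make its first vertex adjacent to all of $C_p$ and its last vertex adjacent to all of $C_q$. When $D=2$ there are no new vertices, and we instead join the two one-vertex cores by an edge. In all cases, going from $C_p$ to $C_q$ through their link takes $D-r$ steps.

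\medskip
Let $G$ be the resulting graph, with parallel edges merged; see Figure~\ref{fig:host}. Since $H$ and $D$ are fixed, $G$ has $O(N+M)$ vertices and can be built in polynomial time.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[
 core/.style={draw,circle,inner sep=2pt},
 room/.style={draw,rounded corners,minimum width=1cm,minimum height=.65cm},
 port/.style={fill,circle,inner sep=1.6pt}]
\node[port,label=below:$z_{p_1}$] (z1) at (0,0) {};
\node[port,label=below:$z_{q_1}$] (z2) at (3.6,0) {};
\node[port,label=below:$z_{p_2}$] (z3) at (7.2,0) {};
\node[port,label=below:$z_{q_2}$] (z4) at (10.8,0) {};
\node[room] (r1) at (1.8,0) {$R_{e_1}$};
\node[room] (r2) at (5.4,0) {$R_v$};
\node[room] (r3) at (9,0) {$R_{e_2}$};
\node[core] (c1) at (0,1.8) {$C_{p_1}$};
\node[core] (c2) at (3.6,1.8) {$C_{q_1}$};
\node[core] (c3) at (7.2,1.8) {$C_{p_2}$};
\node[core] (c4) at (10.8,1.8) {$C_{q_2}$};
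\draw[thick] (z1)--(r1)--(z2)--(r2)--(z3)--(r3)--(z4);
\draw[dashed] (z1)--(c1)--(r1)--(c2)--(r2)--(c3)--(r3)--(c4)--(z4);
\draw[dashed] (c2)--(z2) (c3)--(z3);
\draw[thick,rounded corners] (r1)--(1.8,-1)--(9,-1)--(r3);
\node[below] at (5.4,-1) {\small subdivided cross edges};
\end{tikzpicture}
\caption{The construction when $H$ is a path with edges $e_1,e_2$ and middle vertex $v$. Solid lines belong to $\Gamma$, and dashed lines stand for vertex gadgets. The links, which join every pair of cores, are not drawn.}
\label{fig:host}
\end{figure}

The \emph{cell} $B_p$ is the set of vertices of $G$ at distance at most $r$ from $C_p$. By construction, $V(T_x)\subseteq B_p$ for every $p\in\lambda(x)$. Since $D-r-1\le r$, the link between $C_p$ and $C_q$ lies in $B_p\cap B_q$. In particular, the cells cover $V(G)$.

\begin{claim}\label{clm:cells}
Any two vertices of a cell are at distance at most $D$. Every core vertex is at distance at most $D$ from every vertex of $G$. The diameter of $G$ is at most $D+r$.
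\end{claim}
\begin{claimproof}
Two vertices of the same core are at distance at most $D-2r$, which gives the first assertion. Any two core vertices are at distance at most $D-r$, and every vertex is within distance $r$ of a core. This gives the other two assertions.
\end{claimproof}

An \emph{excursion} is a path of $G$ between two distinct vertices of $\Gamma$ that has no edge and no internal vertex in $\Gamma$.

\begin{claim}\label{clm:excursion}
Every excursion has length at least $D$. If the labels of its ends are disjoint, then it has length at least $D+r$.
\end{claim}
\begin{claimproof}
Consider an excursion from $x$ to $x'$. It starts in $T_x$, which it can leave only through a core vertex. So its first core vertex is $c_{p,x}$ for some $p\in\lambda(x)$, and is reached after at least $r$ steps. Similarly, its last core vertex is $c_{q,x'}$ for some $q\in\lambda(x')$, and is followed by at least $r$ steps. Let $W$ be the subpath between these two core vertices.

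Suppose that $p=q$. Then $W$ has length at least $D-2r$, because its ends are distinct when $D$ is odd. The excursion thus has length at least $D$.

Suppose that $p\ne q$, as must be the case when the labels are disjoint. Then $W$ passes from one core to another. It does so through a link, in $D-r$ steps, or through a vertex gadget, in at least $r$ steps. When $D$ is even, $r=D-r$. When $D$ is odd, each core vertex belongs to only one gadget. As $x\ne x'$, the path $W$ is then not contained in a single gadget, so its length is at least $r+1=D-r$. In both cases the excursion has length at least $2r+(D-r)=D+r$.
\end{claimproof}

We can now turn a satisfying assignment into a model.

\begin{claim}\label{clm:complete}
If $\varphi$ is satisfiable, then $G$ has a $(D+r)$-fat model of $H$.
\end{claim}
\begin{claimproof}
Let $P_1,P_2$ be paths as in Lemma~\ref{lem:sat}. We associate a connected subgraph of $\Gamma_0$ with each element $\alpha$:
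\begin{itemize}
\item if $\alpha=e_i$, the path $P_i$ extended to $z_{p_i}$ and $z_{q_i}$;
\item if $\alpha$ is any other large element, the star with centre $w_\alpha$ and leaves $z_p$, $p\in\Pi_\alpha$;
\item if $\Pi_\alpha=\{p\}$, the single vertex $z_p$.
\end{itemize}
Let $X_\alpha$ be the vertex set of its subdivision in $\Gamma$. The sets of two incident elements meet at the vertex $z_p$ of their common port.

We first observe that
\begin{equation}\label{eq:buffer}
\dist_\Gamma(x,X_\alpha)\le r-1\quad\Longrightarrow\quad\lambda(x)\subseteq\Pi_\alpha .
\end{equation}
This is clear for $x\in X_\alpha$. Any other such $x$ is one of the first $r-1$ internal vertices of a subdivided edge that leaves $X_\alpha$. This edge starts at some $z_p$ with $p\in\Pi_\alpha$, or in $R_\alpha$. By the definition of stubs and rooms, $x$ lies in $R_\alpha$ or in a stub $S_p$ with $p\in\Pi_\alpha$.

Now let $\alpha,\beta$ be distinct and not incident. Their subgraphs of $\Gamma_0$ are disjoint, and no cross edge joins them. A path of $\Gamma$ from $X_\alpha$ to $X_\beta$ must therefore traverse a subdivided edge of length $2D$, or at least two subdivided cross edges. Hence $\dist_\Gamma(X_\alpha,X_\beta)\ge2D\ge D+r$.

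Suppose that $G$ has a path of length less than $D+r$ from $X_\alpha$ to $X_\beta$. It must contain an excursion. By Claim~\ref{clm:excursion}, it contains exactly one, and the ends $x,x'$ of this excursion have intersecting labels. The rest of the path lies in $\Gamma$ and has at most $r-1$ edges. By~\eqref{eq:buffer}, $\lambda(x)\cap\lambda(x')\subseteq\Pi_\alpha\cap\Pi_\beta=\emptyset$, a contradiction.
\end{claimproof}

For the converse, suppose that $(Y_\alpha)$ is a $(D+1)$-fat model of $H$ in $G$, and fix its pins.

No set $Y_\alpha$ meets a core. Indeed, $H$ has at least two vertices and at least two edges, so some element $\beta\ne\alpha$ is not incident with $\alpha$. By Claim~\ref{clm:cells}, every core vertex is within distance $D$ of $Y_\beta$.

By Lemma~\ref{lem:pins} and Claim~\ref{clm:cells}, each cell contains at most one pin. There are $|\Pi|$ pins, and the $|\Pi|$ cells cover $V(G)$. Hence \emph{each cell contains exactly one pin, and each pin lies in exactly one cell}. Let $\sigma$ be the permutation of $\Pi$ such that the pin in $B_p$ is $y_{\sigma(p)}$, and put
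\[
\Pi'_\alpha=\sigma^{-1}(\Pi_\alpha).
\]
The sets $\Pi'_\alpha$ have the same sizes and intersection sizes as the sets $\Pi_\alpha$.

A link lies in two cells, so it contains no pin. Each $Y_\alpha$ is connected, avoids the cores, and contains a pin. It therefore avoids the links too. Thus every vertex of $Y_\alpha$ is a non-core vertex of a unique gadget $T_x$. Define
\[
Z_\alpha=\{x\in V(\Gamma): Y_\alpha\cap V(T_x)\ne\emptyset\}.
\]
Once the cores are deleted, what remains of $T_x$ is attached to the rest of the graph only at $x$. Hence $Z_\alpha$ is connected in $\Gamma$, and $Z_\alpha\subseteq Y_\alpha$ whenever $|Z_\alpha|\ge2$.

\begin{claim}\label{clm:labels}
For every element $\alpha$, each $x\in Z_\alpha$ satisfies $\lambda(x)\subseteq\Pi'_\alpha$, and $Z_\alpha$ meets $S_p$ for each $p\in\Pi'_\alpha$.
\end{claim}
\begin{claimproof}
Let $x\in Z_\alpha$ and $p\in\lambda(x)$. Then $Y_\alpha$ meets $B_p$, so it is within distance $D$ of $y_{\sigma(p)}$. Lemma~\ref{lem:pins} gives $p\in\Pi'_\alpha$.

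Next let $p\in\Pi'_\alpha$. The pin $y_{\sigma(p)}$ belongs to $Y_\alpha$, and hence to $T_x$ for some $x\in Z_\alpha$. It lies in $B_q$ for every $q\in\lambda(x)$, but its only cell is $B_p$. Thus $\lambda(x)=\{p\}$, that is, $x\in S_p$.
\end{claimproof}

\begin{claim}\label{clm:rigid}
For every large element $\beta$, there is a large element $\alpha$ with $\Pi'_\alpha=\Pi_\beta$.
\end{claim}
\begin{claimproof}
For large $\alpha$, let $L(\alpha)$ be the set of large elements $\beta$ with $\Pi_\beta\subseteq\Pi'_\alpha$. The sets $L(\alpha)$ are pairwise disjoint, because $|\Pi_\beta|\ge2$ while $|\Pi'_\alpha\cap\Pi'_{\alpha'}|\le1$ for $\alpha\ne\alpha'$.

Let $\alpha$ be large and $p\in\Pi'_\alpha$. By Claim~\ref{clm:labels}, the connected set $Z_\alpha$ meets $S_p$ and at least one other stub. So it contains a vertex outside $S_p$ that has a neighbour in $S_p$. This vertex lies in a room $R_\beta$ with $p\in\Pi_\beta$, and $\beta\in L(\alpha)$ by Claim~\ref{clm:labels}. Therefore
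\[
\Pi'_\alpha=\bigcup_{\beta\in L(\alpha)}\Pi_\beta .
\]
In particular, the sets $L(\alpha)$ are nonempty. They are disjoint sets of large elements, and there are as many of them as there are large elements. So each is a singleton, and every large element occurs in one of them. The displayed equality now proves the claim.
\end{claimproof}

By Claim~\ref{clm:rigid}, there are elements $\alpha_1,\alpha_2$ with $\Pi'_{\alpha_i}=\Pi_{e_i}=\{p_i,q_i\}$. These two sets are disjoint, so $\alpha_1$ and $\alpha_2$ are distinct and not incident. Hence $\dist_G(Y_{\alpha_1},Y_{\alpha_2})>D$.

The only large element whose ports all lie in $\{p_i,q_i\}$ is $e_i$. By Claim~\ref{clm:labels}, $Z_{\alpha_i}$ is thus contained in $S_{p_i}\cup R_{e_i}\cup S_{q_i}$ and meets both stubs. In particular, $Z_{\alpha_i}\subseteq Y_{\alpha_i}$. The two stubs attach to $R_{e_i}$ only at $s_i$ and $t_i$, so $Z_{\alpha_i}$ contains an $s_i$--$t_i$ path of $\Gamma[R_{e_i}]$.

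The portions of cross edges in $\Gamma[R_{e_i}]$ are pendant paths. The path just found is therefore the subdivision of an $s_i$--$t_i$ path $P_i$ of $F[U_i]$. A cross edge between $P_1$ and $P_2$ would give $\dist_G(Y_{\alpha_1},Y_{\alpha_2})\le D$. So there is none, and $\varphi$ is satisfiable by Lemma~\ref{lem:sat}.

Together with Claim~\ref{clm:complete}, this shows that $\fat_H(G)\ge D+r$ if $\varphi$ is satisfiable, and $\fat_H(G)\le D$ otherwise. The bound on the diameter is in Claim~\ref{clm:cells}.
\end{proof}

The dichotomy follows.

\begin{restated}{Theorem~\ref{thm:dichotomy}}
Let $H$ be a graph and $d\ge3$. If $H$ has at most one edge, then \textsc{$d$-Fat $H$-Minor} is polynomial-time solvable. Otherwise it is NP-complete, and has no $2^{o(n)}$-time algorithm on $n$-vertex graphs unless the Exponential-Time Hypothesis fails.
\end{restated}

\begin{proof}
Suppose that $H$ has at most one edge. No vertex of $H$ is large, so each can be represented by a singleton. Try all tuples $(x_v)_{v\in V(H)}$ of vertices at pairwise distance at least $d$. If $H$ has no edge, then any such tuple is a model. If $H$ has an edge $uv$, delete all vertices at distance less than $d$ from $\{x_w:w\ne u,v\}$. The tuple extends to a model exactly when $x_u$ and $x_v$ are in the same component of what remains.

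Suppose that $H$ has at least two edges. A model can be checked in polynomial time, so the problem is in NP. Apply the reduction of Theorem~\ref{thm:gap} with $D=d-1$. As $D<d\le\lfloor3D/2\rfloor$, the resulting graph has a $d$-fat model of $H$ if and only if the formula is satisfiable. This proves NP-hardness.

That graph has $O(N+M)$ vertices. By the Sparsification Lemma~\cite{IPZ}, the Exponential-Time Hypothesis~\cite{IP} implies that \textsc{3-SAT} with $N$ variables and $M$ clauses has no $2^{o(N+M)}$-time algorithm. The time lower bound follows.
\end{proof}

Changing the scale removes the vertices of large degree, at an arbitrarily small cost in the gap.

\begin{restated}{Corollary~\ref{cor:subcubic}}
Let $H$ have at least two edges, and let $1\le c<3/2$. It is NP-hard to approximate $\fat_H$ within a factor $c$, even in subcubic graphs.
\end{restated}

\begin{proof}
Fix a positive integer $r$ with $3r^2>c(2r+1)(r+1)$. Let $G$ be an $n$-vertex instance of Theorem~\ref{thm:gap} with $D=2r$, and put $L=rn$. Replace each vertex $x$ by a path $Q_x$ having one vertex for each edge at $x$. Replace each edge $xy$ by a path of length $L$ between the corresponding vertices of $Q_x$ and $Q_y$. The resulting graph $G'$ is subcubic and has polynomial size.

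A connected set $X$ of $G$ lifts to the connected set of $G'$ formed by the paths replacing the vertices and edges of $G[X]$. Lifting preserves intersections and multiplies distances between sets by at least $L$. Hence $\fat_H(G)\ge3r$ implies $\fat_H(G')\ge3rL$.

Conversely, define $\pi\colon V(G')\to V(G)$ by sending $Q_x$ to $x$, and each internal vertex of the path replacing $xy$ to the nearer of $x$ and $y$, with ties broken arbitrarily. This map sends connected sets to connected sets, and intersecting sets to intersecting sets. Moreover,
\[
\dist_{G'}(a,b)\le\bigl(\dist_G(\pi(a),\pi(b))+1\bigr)(L+n)
\]
for all $a,b\in V(G')$. So $\pi$ sends a model of fatness more than $(2r+1)(L+n)$ to a $(2r+1)$-fat model. Hence $\fat_H(G)\le2r$ implies $\fat_H(G')\le(2r+1)(L+n)$.

The ratio of the two bounds is $3r^2/((2r+1)(r+1))$, which exceeds $c$.
\end{proof}

\section{A matching algorithm for patterns with two edges}

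We replace the set of one edge by a shortest path, a familiar operation on fat models (see for instance~\cite[Section~2.2]{ADG}). When $H$ has only two edges, the remaining sets can then be found independently of each other.

\begin{restated}{Theorem~\ref{thm:algo}}
Let $H$ have exactly two edges. Given a graph $G$ and an integer $D\ge0$ such that $\fat_H(G)>\lfloor 3D/2\rfloor$, one can find a $(D+1)$-fat model of $H$ in polynomial time. In particular, $\fat_H$ has a polynomial-time $3/2$-approximation.
\end{restated}

\begin{proof}
Let the edges of $H$ be $e=uv$ and $f$, where $u$ has degree $1$. Put $r=\lfloor D/2\rfloor$. Take a $(D+r+1)$-fat model $(X_\alpha)$ in which every element that is not large is represented by a singleton. Write $X_u=\{a\}$, and let $W$ be a path in $G[X_e]$ from $a$ to $X_v$.

The last vertex of $W$ is at distance more than $D$ from $a$. Let $b$ be the last vertex of $W$ with $\dist_G(a,b)\le D$, let $b'$ be its successor, and let $W'$ be the part of $W$ from $b'$ on. For \emph{any} shortest $a$--$b$ path $Q$ of $G$, define
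\[
Y_e=V(Q)\cup\{b'\},\qquad
Y_v=\begin{cases}\{b'\}&\text{if $v$ has degree $1$,}\\ X_v\cup V(W')&\text{if $v$ has degree $2$,}\end{cases}
\]
and let $Y_\alpha=X_\alpha$ for all other elements.

We check that $(Y_\alpha)$ is a $(D+1)$-fat model. Its sets are connected, and the sets of incident elements meet. Every vertex of $Q$ is within distance $r$ of $a$ or $b$, so every vertex of $Y_e$ is within distance $r$ of $X_e$. The sets from which $Y_e$ must be far are unchanged, and are therefore at distance at least $D+1$ from $Y_e$. The set $Y_v$ is at distance at least $D+1$ from $Y_u=\{a\}$, by the choice of $b$. Finally, let $\alpha\notin\{u,v\}$ be an element not incident with $v$. Then $\alpha$ is neither equal to $e$ nor incident with $e$. As $Y_v\subseteq X_v\cup X_e$, the sets $Y_v$ and $Y_\alpha$ are at distance at least $D+1$.

The algorithm tries every choice of a pin for each port and of one further vertex $b$. Let $a$ and $b'$ denote the pins chosen for $(u,e)$ and $(v,e)$. For each choice, it proceeds as follows.
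\begin{enumerate}
\item Represent each element that is not large by its pin. Compute a shortest $a$--$b$ path $Q$, and represent $e$ by $V(Q)\cup\{b'\}$.
\item For each remaining element $\alpha$, take the subgraph of $G$ induced by the vertices at distance more than $D$ from every set of Step~1 whose element is not incident with $\alpha$. Represent $\alpha$ by the component of this subgraph that contains all its pins.
\item If all these sets exist and form a $(D+1)$-fat model, return it.
\end{enumerate}
There are $n^{|\Pi|+1}$ choices, so the running time is polynomial.

Consider the choice given by the vertices $a,b,b'$ above and the other pins of $(X_\alpha)$. Since $Q$ was arbitrary, Step~1 produces the sets of a model $(Y_\alpha)$ as above. Each component required in Step~2 then exists and contains $Y_\alpha$. Step~2 handles only $f$, together with $v$ if $v$ is an end of $f$. In the latter case the two elements are incident, so there is no distance constraint between their sets. Thus Step~3 succeeds.

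To approximate $k=\fat_H(G)$, run the algorithm for $D=0,\dots,n$ and keep the fattest model returned. If $k=0$, no model is returned. Otherwise, let $D$ be the largest integer with $\lfloor3D/2\rfloor<k$. The run for this $D$ succeeds, and $3(D+1)/2\ge k$ by maximality. The model returned therefore has fatness at least $2k/3$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ADG} S.~Albrechtsen, M.~Distel, and A.~Georgakopoulos. Excluding $K_{2,t}$ as a fat minor. arXiv:2510.14644, 2025.

\bibitem{BM} J.~Balig\'acs and J.~MacManus. The metric Menger problem. arXiv:2403.05630, 2024.

\bibitem{Bienstock} D.~Bienstock. On the complexity of testing for odd holes and induced odd paths. \emph{Discrete Mathematics} 90, 1991.

\bibitem{BBEGLPS} M.~Bonamy, N.~Bousquet, L.~Esperet, C.~Groenland, C.-H.~Liu, F.~Pirot, and A.~Scott. Asymptotic dimension of minor-closed families and Assouad--Nagata dimension of surfaces. \emph{Journal of the European Mathematical Society} 26, 2024.

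\bibitem{BLPP} \'E.~Bonnet, H.~Le, Ma.~Pilipczuk, and Mi.~Pilipczuk. Coarse balanced separators in fat-minor-free graphs. arXiv:2604.11318, 2026.

\bibitem{CDNRV} V.~Chepoi, F.~F.~Dragan, I.~Newman, Y.~Rabinovich, and Y.~Vax\`es. Constant approximation algorithms for embedding graph metrics into trees and outerplanar graphs. \emph{Discrete \& Computational Geometry} 47, 2012.

\bibitem{DHIM} J.~Davies, R.~Hickingbotham, F.~Illingworth, and R.~McCarty. Fat minors cannot be thinned (by quasi-isometries). arXiv:2405.09383, 2024.

\bibitem{Dragan} F.~F.~Dragan. Graph parameters that are coarsely equivalent to tree-length. arXiv:2502.00951, 2025.

\bibitem{EMPT} T.~Eagling-Vose, B.~Martin, D.~Paulusma, and N.~Trotignon. On detecting $H$-induced minors for small $H$. arXiv:2604.24216, 2026.

\bibitem{FKMP} M.~R.~Fellows, J.~Kratochv\'il, M.~Middendorf, and F.~Pfeiffer. The complexity of induced minors and related problems. \emph{Algorithmica} 13, 1995.

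\bibitem{GP} A.~Georgakopoulos and P.~Papasoglu. Graph minors and metric spaces. \emph{Combinatorica} 45, 2025.

\bibitem{IP} R.~Impagliazzo and R.~Paturi. On the complexity of $k$-SAT. \emph{Journal of Computer and System Sciences} 62, 2001.

\bibitem{IPZ} R.~Impagliazzo, R.~Paturi, and F.~Zane. Which problems have strongly exponential complexity? \emph{Journal of Computer and System Sciences} 63, 2001.

\bibitem{KL} T.~Korhonen and D.~Lokshtanov. Induced-minor-free graphs: separators, subexponential algorithms, and improved hardness results. In \emph{Proceedings of SODA}, 2024.

\bibitem{RS} N.~Robertson and P.~D.~Seymour. Graph minors. XIII. The disjoint paths problem. \emph{Journal of Combinatorial Theory, Series B} 63, 1995.

\end{thebibliography}

\end{document}
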